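\documentclass{amsart}
\usepackage{amsmath,amsthm,amscd,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\image}{\operatorname{image}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}

\title{Central Extensions and Derived $p$-Series of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Cochran--Harvey analogue, for the derived
$p$-series, of the theorems of Stallings and Dwyer. The proof extends a
homomorphism to a finite $p$-group by induction on the order of that group,
and it uses cohomology only with trivial coefficients. It also shows that the
monomorphisms in the theorem are split, and that finite presentability is not
needed.
\end{abstract}

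\maketitle

\section{Introduction}\label{sec:intro}

By a 1965 theorem of J.~Stallings, a homomorphism of groups that is bijective
on $H_1$ and surjective on $H_2$ identifies their lower central series
quotients \cite{St}. Ten years later W.~Dwyer determined how much of $H_2$
may be ignored if only one such quotient is of interest \cite{Dw}. In 2007
T.~Cochran and S.~Harvey proved a theorem of Dwyer's type for the derived
$p$-series \cite[Theorem 4.2]{CH}. The purpose of this paper is to give a
simpler proof of their theorem.

Let $p$ be a prime and let $\Z_p=\Z/p\Z$. \textbf{All homology and cohomology
groups have trivial $\Z_p$ coefficients} unless others are shown. The terms of
the \textbf{derived $p$-series} of a group $G$ are
$$
G^{(0)}=G,\qquad G^{(n+1)}=[G^{(n)},G^{(n)}]\,(G^{(n)})^p .
$$
For $m\geq 0$, Cochran and Harvey consider the subspace
$$
\Phi^{(m)}(G)=\image\bigl(H_2(G^{(m)})\to H_2(G)\bigr).
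$$
We prove their theorem in the following form.

\begin{thmmain}
Suppose that $\phi:A\to B$ is a homomorphism of finitely generated groups,
that $H_1(A)\to H_1(B)$ is injective, and that
$H_2(A)\to H_2(B)/\Phi^{(m)}(B)$ is surjective. Then for every $n\leq m+1$
the induced map
$$
\phi_n:A/A^{(n)}\to B/B^{(n)}
$$
is a split monomorphism. If $H_1(A)\to H_1(B)$ is bijective, then $\phi_n$ is
an isomorphism.
\end{thmmain}

\noindent This is slightly stronger than the statement in \cite{CH}, where $B$
is finitely presented and no splitting is asserted.

The proof in \cite{CH} is an induction on $n$. It identifies
$A^{(n)}/A^{(n+1)}$ with $H_1(A;\Z_p[A/A^{(n)}])$, passes to the relative
chain complex of a pair of covering spaces, and enlarges that complex to kill
the classes coming from $B^{(m)}$. It then applies a rank inequality derived
from a lemma of R.~Strebel on projective modules \cite{Str}. A further
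argument with free products, due to K.~Orr, reduces the monomorphism case to
the isomorphism case. The rational analogue has a more algebraic proof
\cite[Section 2]{CH2}, which still rests on twisted coefficients and a rank
inequality of Strebel's type. There is also a short deduction from Stallings'
theorem in \cite[Corollary 4.3]{CH}, but it treats only maps that are
surjective on all of $H_2$.

We use none of these ingredients, nor the theorems of Stallings and Dwyer.
Instead we construct a left inverse of $\phi_n$, by extending the projection
$A\to A/A^{(n)}$ over $B$ one central factor of order $p$ at a time. At each
step there is an obstruction in $H^2(B)$. It vanishes on $A$ because the
required map is already given there. It vanishes on $B^{(m)}$ because
\emph{a surjection of vector spaces splits}. The hypothesis on $H_2$ says
exactly that such a class is zero.

Lifting through central extensions is a classical method. The closest
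precedent is A.~Bousfield's theorem that $HR$-local groups are closed under
central extensions \cite[Theorem 3.10]{B} (see \cite[Sections 1--2]{IM} for
related material in the integral case). With $R=\Z_p$ it gives the special
case of Proposition~\ref{prop:extend} below in which $\phi$ is bijective on
$H_1$ and surjective on $H_2$. What we add is the observation about $B^{(m)}$,
which allows the method to reach the full theorem of Cochran and Harvey.

Section~\ref{sec:basics} contains standard preliminaries and
Section~\ref{sec:main} contains the proof. In Section~\ref{sec:converse},
which is not needed for the proof, we show that the isomorphism statement has
a converse, as Dwyer's theorem does.

\section{Basics}\label{sec:basics}

Everything in this section is textbook material. We use two properties of
finite $p$-groups: a nontrivial one has a central subgroup of order $p$, and
every proper subgroup of one lies in a normal subgroup of index $p$. We also
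use the natural identifications, valid for every group $G$,
$$
H_1(G)=G/G^{(1)},\qquad H^1(G)=\Hom(G,\Z_p),\qquad H^i(G)=\Hom(H_i(G),\Z_p).
$$

\begin{lem}\label{lem:series}
A homomorphism $G\to H$ carries $G^{(n)}$ into $H^{(n)}$, and an epimorphism
carries it onto $H^{(n)}$. For $G$ finitely generated, $G/G^{(n)}$ is a finite
$p$-group.
\end{lem}

\begin{proof}
Use induction on $n$. The first sentence holds because $G^{(n+1)}$ is
generated by the commutators and $p$-th powers of elements of $G^{(n)}$. If
$G$ is finitely generated and $G^{(n)}$ has finite index, then $G^{(n)}$ is
finitely generated, so $G^{(n)}/G^{(n+1)}$ is a finite-dimensional
$\Z_p$-vector space.
\end{proof}

Given $\pi:P\to Q$, a \textbf{lift} of a homomorphism $h:G\to Q$ is a
homomorphism $g:G\to P$ with $\pi g=h$.

\begin{lem}\label{lem:lift}
Let $\pi:P\to Q$ be an epimorphism with central kernel $Z\cong\Z_p$. There is
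a class $e\in H^2(Q)$ such that a homomorphism $h:G\to Q$, from any group $G$,
has a lift if and only if $h^*e=0$.
\end{lem}

\begin{proof}
Choose a set-theoretic section $s$ of $\pi$ and define $c:Q\times Q\to Z$ by
$s(x)s(y)=c(x,y)s(xy)$. By associativity $c$ is a $2$-cocycle; let $e$ be its
class. The functions $g:G\to P$ with $\pi g=h$ are those of the form
$g(x)=u(x)^{-1}s(h(x))$, for a function $u:G\to Z$. Such a $g$ is a
homomorphism if and only if
$$
c(h(x),h(y))=u(x)u(y)u(xy)^{-1}\quad\text{for all }x,y\in G,
$$
that is, if and only if $h^*c$ is the coboundary of $u$.
\end{proof}

\section{The Cochran--Harvey Theorem for the Derived $p$-Series}
\label{sec:main}

\begin{thm}\label{thm:main}
Suppose that $\phi:A\to B$ is a homomorphism of finitely generated groups,
that $H_1(A)\to H_1(B)$ is injective, and that
$H_2(A)\to H_2(B)/\Phi^{(m)}(B)$ is surjective. Then for every $n\leq m+1$
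the induced map $\phi_n:A/A^{(n)}\to B/B^{(n)}$ is a split monomorphism. If
$H_1(A)\to H_1(B)$ is bijective, then $\phi_n$ is an isomorphism.
\end{thm}

We first deduce the theorem from the following extension property, in which
$A$ and $B$ may be any groups.

\begin{prop}\label{prop:extend}
Suppose that $\phi:A\to B$ induces an injection $H_1(A)\to H_1(B)$ and a
surjection $H_2(A)\to H_2(B)/\Phi^{(m)}(B)$. Let $P$ be a finite $p$-group
with $P^{(m+1)}=1$. Then for every homomorphism $f:A\to P$ there is a
homomorphism $g:B\to P$ with $g\phi=f$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:series}, $P=A/A^{(n)}$ is a finite $p$-group with
$P^{(m+1)}\subset P^{(n)}=1$. Proposition~\ref{prop:extend} gives $g:B\to P$
such that $g\phi$ is the projection $A\to P$. Since
$g(B^{(n)})\subset P^{(n)}=1$, the map $g$ descends to a homomorphism
$B/B^{(n)}\to A/A^{(n)}$, which is a left inverse of $\phi_n$.

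If $\phi_n$ is not onto, its image lies in a normal subgroup of index $p$ in
the finite $p$-group $B/B^{(n)}$. Then some nonzero homomorphism $B\to\Z_p$
vanishes on $\phi(A)$, so $H_1(A)\to H_1(B)$ is not onto.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
By hypothesis, $H_1(A)\to H_1(B)$ is injective and
$H_2(A)\oplus H_2(B^{(m)})\to H_2(B)$ is surjective. Dually,
\begin{enumerate}
\item[(1)] $\phi^*:\Hom(B,\Z_p)\to\Hom(A,\Z_p)$ is surjective;
\item[(2)] $H^2(B)\to H^2(A)\oplus H^2(B^{(m)})$ is injective.
\end{enumerate}

We use induction on the order of $P$, the case $P=1$ being trivial. If
$P\neq1$, choose a central subgroup $Z$ of order $p$, and let $\pi:P\to Q=P/Z$
be the projection. Since $Q^{(m+1)}=1$, induction gives a homomorphism $h$
that makes the following square commute.
$$
\begin{CD}
A @>f>> P\\
@V\phi VV @VV\pi V\\
B @>h>> Q
\end{CD}
$$

We claim that $h$ has a lift. Let $e\in H^2(Q)$ be the class given by
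Lemma~\ref{lem:lift}. Since $f$ is a lift of $h\phi$, the class $h^*e$ maps to
zero in $H^2(A)$. Since $P^{(m+1)}=1$, the map $\pi:P^{(m)}\to Q^{(m)}$ is a
surjection of $\Z_p$-vector spaces, so it has a linear section $\sigma$. The
composition
$$
B^{(m)}\xrightarrow{\ h\ }Q^{(m)}\xrightarrow{\ \sigma\ }P^{(m)}\subset P
$$
is a lift of the restriction of $h$ to $B^{(m)}$, so $h^*e$ also maps to zero
in $H^2(B^{(m)})$. By (2), $h^*e=0$. Hence $h$ has a lift $g_0:B\to P$.

Both $f$ and $g_0\phi$ are lifts of $h\phi$, so $f(a)=d(a)\,g_0(\phi(a))$ for
a function $d:A\to Z$. Because $Z$ is central, $d$ is a homomorphism. By (1),
$d=\chi\phi$ for some homomorphism $\chi:B\to Z$. Set $g(b)=\chi(b)\,g_0(b)$.
This is a homomorphism, again because $Z$ is central, and $g\phi=f$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. Finite generation of $B$
was used only to show that $\phi_n$ is onto, so the split monomorphism
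statement holds for every group $B$.

\section{A Converse}\label{sec:converse}

Central extensions also show that the subspace $\Phi^{(m)}(B)$ chosen by
Cochran and Harvey gives the exact condition for $\phi_{m+1}$ to be an
isomorphism.

\begin{cor}\label{cor:converse}
For a homomorphism $\phi:A\to B$ of finitely generated groups and $m\geq0$,
the following are equivalent:
\begin{itemize}
\item[a)] $H_1(A)\to H_1(B)$ is bijective and
$H_2(A)\to H_2(B)/\Phi^{(m)}(B)$ is surjective;
\item[b)] $\phi_{m+1}:A/A^{(m+1)}\to B/B^{(m+1)}$ is an isomorphism.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} shows that a) implies b). Assume b). Then $\phi$ is
bijective on $H_1$, since $H_1(G)=H_1(G/G^{(m+1)})$ for every group $G$. By
duality it remains to show that a class $e\in H^2(B)$ that maps to zero in
$H^2(A)$ and in $H^2(B^{(m)})$ is zero.

Realize $e$ as the class of a central extension $\pi:E\to B$ with kernel
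$Z\cong\Z_p$ \cite[Section IV.3]{Br}. By Lemma~\ref{lem:lift}, $\phi$ has a
lift $f:A\to E$, and the inclusion of $B^{(m)}$ has a lift
$\sigma:B^{(m)}\to E$. Then
$$
E^{(m)}\subset\pi^{-1}(B^{(m)})=Z\times\sigma(B^{(m)}),
$$
so $E^{(m+1)}\subset\sigma(B^{(m)})$ and hence $E^{(m+1)}\cap Z=1$. Therefore
$$
1\to Z\to E/E^{(m+1)}\to B/B^{(m+1)}\to1
$$
is a central extension. It is split by $f_{m+1}\phi_{m+1}^{-1}$, where
$f_{m+1}:A/A^{(m+1)}\to E/E^{(m+1)}$ is induced by $f$. Thus $E/E^{(m+1)}$
retracts onto $Z$, and so does $E$. The kernel of this retraction of $E$ maps
isomorphically onto $B$, so $\pi$ splits and $e=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B}
A.~K. Bousfield.
\newblock {\em Homological localization towers for groups and $\Pi$-modules}.
\newblock Mem. Amer. Math. Soc., no.~186, 1977.

\bibitem{Br}
K.~S. Brown.
\newblock {\em Cohomology of Groups}.
\newblock Graduate Texts in Mathematics 87, Springer-Verlag, 1982.

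\bibitem{CH}
T.~Cochran and S.~Harvey.
\newblock Homology and derived $p$-series of groups.
\newblock arXiv:math/0702894, 2007. (Our citations refer to this preprint.)

\bibitem{CH2}
T.~Cochran and S.~Harvey.
\newblock Homology and derived series of groups II: Dwyer's theorem.
\newblock {\em Geom. Topol.}, 12(1), 2008. arXiv:math/0609484.

\bibitem{Dw}
W.~Dwyer.
\newblock Homology, Massey products and maps between groups.
\newblock {\em J. Pure Appl. Algebra}, 6:177--190, 1975.

\bibitem{IM}
S.~O. Ivanov and R.~Mikhailov.
\newblock On lengths of $H\mathbb{Z}$-localization towers.
\newblock arXiv:1605.08198, 2016.

\bibitem{St}
J.~Stallings.
\newblock Homology and central series of groups.
\newblock {\em J. Algebra}, 2:170--181, 1965.

\bibitem{Str}
R.~Strebel.
\newblock Homological methods applied to the derived series of groups.
\newblock {\em Comment. Math. Helv.}, 49:302--332, 1974.

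\end{thebibliography}

\end{document}
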